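\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\tp}{\operatorname{tp}}

\title{An elementary proof of the definable $(p,q)$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Boxall and Kestner that, in a distal
theory, a formula which does not divide over a model $M$ lies in a consistent
$M$-definable family. The proof works in every NIP theory and needs only
compactness and the basic properties of coheirs.
\end{abstract}

\section{Introduction}

If a formula $\varphi(x,b)$ does not divide over a model $M$, then its conjugates
along any $M$-indiscernible sequence have a common solution. Chernikov and Simon
asked in \cite{CS} whether, in an NIP theory, one can replace the sequence by a
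whole definable neighbourhood of $\tp(b/M)$. Simon explains in \cite{Sdp,Sinv}
how this amounts to a definable form of Matou\v{s}ek's $(p,q)$-theorem
\cite{Mat}. The answer is now known to be positive.

\begin{thm}\label{main}
Suppose that $M\prec N$ are NIP $L$-structures, that $\varphi(x,y)$ is an
$L_M$-formula and that $b\in N^{|y|}$. If $\varphi(x,b)$ does not divide over
$M$, then $\{\varphi(x,m):m\in\psi(M)\}$ is consistent for some
$\psi(y)\in\tp(b/M)$.
\end{thm}

The first cases, which assume dp-minimality or restrict the number of coheirs,
are due to Simon \cite{Sdp,Sinv} and to Simon and Starchenko \cite{SS}. The main
theorem of Boxall and Kestner \cite{BK} is Theorem \ref{main} with the further
hypothesis that $M$ is distal. Their proof draws on strong honest definitions
\cite{CS}, on the $(p,q)$-theorem, and on two results of Chernikov and Kaplan
\cite{CK}: forking equals dividing over models, and strict Morley sequences
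exist. Kaplan \cite{Kap} removed distality, and with it the first of these
ingredients, while keeping the other three. A recent preprint of Boxall, Kestner
and Rakotonarivo \cite{BKR} addresses NIP formulas in arbitrary theories, again
by way of the $(p,q)$-theorem and a kind of strict Morley sequence. We do not
consider that local statement here.

Our purpose is to prove Theorem \ref{main}, and so in particular the theorem of
\cite{BK}, with none of these four ingredients. As in \cite{BK}, the aim is to
find a non-dividing formula which has, for each finite set of conjugates of
$\varphi(x,b)$, a conjugate implying them all. The earlier proofs obtain it from
a carefully chosen Morley sequence. We instead use an arbitrary coheir argument
to produce finitely many candidates, and then select one of them by a colouring
argument. The lemma that produces the candidates, applied a second time, does
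the work of the $(p,q)$-theorem.

The standard facts we need are listed in \S 2. The two lemmas are proved in
\S 3, where we also say what they owe to earlier work, and Theorem \ref{main} is
deduced in \S 4.

\section{Preliminaries}

From now on $M\prec N$ are NIP structures. Passing to an elementary extension of
$N$ affects neither the hypothesis nor the conclusion of Theorem \ref{main}, so
we take $N$ to be a monster model and work inside it. We write
$\sigma(x)\vdash\rho(x)$ for $N\models\forall x(\sigma(x)\rightarrow\rho(x))$,
and $a\equiv_M a'$ for $\tp(a/M)=\tp(a'/M)$. A \emph{copy} of a set $B$ is its
image under an automorphism of $N$ fixing $M$ pointwise. Recall that
$\varphi(x,b)$ \emph{does not divide} over $M$ if
$\{\varphi(x,b_i):i\geq 1\}$ is consistent for every $M$-indiscernible sequence
$(b_i)_{i\geq 1}$ of realisations of $\tp(b/M)$.

By a \emph{coheir} we mean a complete type $w$ over $N$ which is finitely
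satisfiable in $M$. A \emph{Morley sequence} of $w$ is a finite or infinite
sequence $(b_1,b_2,\dots)$ in which each $b_i$ realises the restriction
$w|Mb_1\dots b_{i-1}$. The following two facts are textbook material; see
Chapter 2 of \cite{Sbook}. The first holds in any theory.

\begin{fact}\label{coheirs}
\leavevmode
\begin{enumerate}
\item A set of $L_N$-formulas, in a possibly infinite tuple of variables, extends
to a coheir if it is finitely satisfiable in $M$. In particular, every complete
type over $M$ extends to a coheir.
\item For each coheir $w$ and each $\ell$, the Morley sequences of $w$ of length
$\ell$ are exactly the realisations of one complete type over $M$. Infinite
Morley sequences of $w$ are $M$-indiscernible.
\end{enumerate}
\end{fact}

The second gives the two usual forms of NIP.

\begin{fact}\label{nip}
\leavevmode
\begin{enumerate}
\item For each $L_M$-formula $\varphi(x,y)$ there is $n$ such that, for all
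$m_1,\dots,m_n$, one of the $2^n$ conjunctions
$\bigwedge_{j\leq n}\pm\varphi(x,m_j)$ is inconsistent.
\item For each $L_N$-formula $\alpha(y)$ there is $n$ such that the truth value
of $\alpha$ changes at most $n$ times along any $M$-indiscernible sequence.
\end{enumerate}
\end{fact}

\section{Covering and colouring}

Let $\varphi(x,y)$ be an $L_M$-formula and $q(y)$ a complete type over $M$. Call
a formula \emph{basic} for $(\varphi,q)$ if it is consistent and has the form
\[
\chi(x)\wedge\varphi(x,c_1)\wedge\dots\wedge\varphi(x,c_k),
\]
where $\chi$ is an $L_M$-formula, $k\geq 1$ and $c_1,\dots,c_k$ realise $q$.

The first lemma is a variant of Simon's model-theoretic proof of a weak
$(p,q)$-theorem (Proposition 2.6 and Theorem 2.10 of \cite{Sinv}). Formulas of
the above shape occur there and in Proposition 3.2 of \cite{Kap}.

\begin{lem}\label{covering}
Suppose $\varphi(x,b)$ does not divide over $M$, where $b$ realises $q$. Then
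there are $\psi(y)\in q$ and finitely many basic formulas
$\sigma_1,\dots,\sigma_n$ such that, for each $m\in\psi(M)$, we have
$\sigma_i(x)\vdash\varphi(x,m)$ for some $i$.
\end{lem}

\begin{proof}
If not, then
\[
q(y)\cup\{\exists x(\sigma(x)\wedge\neg\varphi(x,y)):\sigma\text{ basic}\}
\]
is finitely satisfiable in $M$. Extend it to a coheir $w$ and let
$(b_i)_{i\geq 1}$ be a Morley sequence of $w$. For $k\geq 1$, call an
$L_M$-formula $\chi(x)$ \emph{$k$-large} if
$\chi(x)\wedge\bigwedge_{i\leq k}\varphi(x,b_i)$ is consistent.

Suppose $\chi$ is $(k+1)$-large. Then
$\sigma(x)=\chi(x)\wedge\bigwedge_{i\leq k}\varphi(x,b_i)$ is basic, and $w$
contains both
\[
\exists x(\sigma(x)\wedge\varphi(x,y))
\quad\text{and}\quad
\exists x(\sigma(x)\wedge\neg\varphi(x,y)),
\]
the first because it is over $Mb_1\dots b_k$ and holds of $b_{k+1}$, the second
by construction. Now $w$ is finitely satisfiable in $M$. So, given finitely many
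$(k+1)$-large formulas, there is a single $m\in M^{|y|}$ such that, for each
$\chi$ among them, both $\chi(x)\wedge\varphi(x,m)$ and
$\chi(x)\wedge\neg\varphi(x,m)$ are $k$-large.

Fix any $n$. As $\varphi(x,b)$ does not divide over $M$, the formula $x=x$ is
$(n+1)$-large. Applying the previous paragraph $n$ times, we obtain
$m_1,\dots,m_n\in M^{|y|}$ such that all $2^n$ conjunctions
$\bigwedge_{j\leq n}\pm\varphi(x,m_j)$ are $1$-large, and hence consistent. This
contradicts Fact \ref{nip}(1).
\end{proof}

The second lemma is a Ramsey property for externally definable colourings, of
the kind studied in \cite{KLM}. Its statement could be extracted from the
results of \cite{CK}; what matters here is that it has a direct proof, which we
have not found in the literature. The proof combines the familiar device of
maximal alternation with the easy half of Lemma 3.1 of \cite{BK}, namely that a
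whole set can be placed in front of a Morley sequence.

\begin{lem}\label{colouring}
Let $\psi(y)\in q$ and let $\alpha_1(y),\dots,\alpha_n(y)$ be $L_N$-formulas
such that each element of $\psi(M)$ satisfies one of them. Then there is $i$
such that every finite set of realisations of $q$ has a copy contained in
$\alpha_i(N)$.
\end{lem}

\begin{proof}
Let $e$ list the parameters of $\alpha_1,\dots,\alpha_n$. Take a small
$|M|^+$-saturated $M'\succ M$. By Fact \ref{coheirs}(1) we may replace $M'$ by a
copy and assume that $\tp(M'/Me)$ is finitely satisfiable in $M$. The formula
$\psi(y)\wedge\bigwedge_i\neg\alpha_i(y)$ has no solution in $M$, so it has none
in $M'$. We may therefore colour each $d\in q(M')$ by the least $i$ for which
$\alpha_i(d)$ holds.

Fix any coheir $w$ extending $q$, and consider the non-empty finite Morley
sequences of $w$ in $M'$ whose consecutive terms have different colours. Any one
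element of $q(M')$ forms such a sequence. Their lengths are bounded, by Fact
\ref{nip}(2), since each extends to an infinite Morley sequence and each change
of colour changes the truth value of some $\alpha_i$. Let
$\bar d=(d_1,\dots,d_\ell)$ be a longest one and let $i$ be the colour of $d_1$.

Given a finite set $B$ of realisations of $q$, choose
$\bar d^*=(d^*_1,\dots,d^*_\ell)$ with $d^*_j$ realising
$w|MBd^*_1\dots d^*_{j-1}$. Then $\bar d^*\equiv_M\bar d$, so by saturation
there is a copy $B'$ of $B$ in $M'$ with $B'\bar d\equiv_M B\bar d^*$. For each
$b\in B$, the sequence $(b,\bar d^*)$ is a Morley sequence of $w$. Hence so is
$(b',\bar d)$, for each $b'\in B'$. By the maximality of $\ell$, the colour of
$b'$ must be that of $d_1$. Thus $B'\subseteq\alpha_i(N)$.
\end{proof}

\section{Proof of the main result}

Let $\varphi(x,y)$ and $b$ be as in Theorem \ref{main} and put $q(y)=\tp(b/M)$.
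The two lemmas give the following, which is Proposition 4.1 of \cite{BK} in the
form it takes in Proposition 3.2 of \cite{Kap}.

\begin{prop}\label{directed}
There are an $L_M$-formula $\theta(x,z)$ and a complete type $r(z)$ over $M$
such that
\begin{enumerate}
\item for every finite set $B$ of realisations of $q$, some realisation $c$ of
$r$ satisfies $\theta(x,c)\vdash\varphi(x,d)$ for all $d\in B$, and
\item if $c$ realises $r$, then $\theta(x,c)$ does not divide over $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\sigma_1,\dots,\sigma_n$ from Lemma \ref{covering}. Lemma \ref{colouring}
applies to the formulas
$\alpha_i(y)=\forall x(\sigma_i(x)\rightarrow\varphi(x,y))$; let $i$ be the
index it provides. Write $\sigma_i(x)=\theta(x,c^*)$, where
\[
\theta(x,z)=\chi(x)\wedge\varphi(x,z_1)\wedge\dots\wedge\varphi(x,z_k),
\]
$\chi$ is over $M$ and $c^*$ is a $k$-tuple of realisations of $q$. Let
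$r=\tp(c^*/M)$.

For (1), the set $B$ has a copy $B'$ such that
$\theta(x,c^*)\vdash\varphi(x,d)$ for all $d\in B'$. Let $c$ be the image of
$c^*$ under an automorphism over $M$ taking $B'$ to $B$.

For (2), let $c^1,\dots,c^\ell$ realise $r$. Each is a $k$-tuple of realisations
of $q$. Let $B$ be the set of all their entries and take $c$ as in (1). The
formula $\theta(x,c)$ is consistent, being a conjugate of $\sigma_i$. It implies
$\chi(x)$ and $\varphi(x,d)$ for all $d\in B$, so it implies every
$\theta(x,c^j)$. Thus any finitely many conjugates of $\theta(x,c^*)$ over $M$
have a common solution, which gives (2).
\end{proof}

By part (2), we may apply Lemma \ref{covering} again, now to $\theta$ and $r$.
Choosing one solution of each of the resulting basic formulas, we obtain
$\tau(z)\in r$ and $a_1,\dots,a_s\in N^{|x|}$ such that
\begin{equation}\label{pierce}
\text{for each }c\in\tau(M)\text{ there is }j\leq s\text{ with }
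N\models\theta(a_j,c).
\end{equation}

The remaining step is the concluding argument of \cite{BK}. By part (1) of
Proposition \ref{directed}, the set $q(y_1)\cup\dots\cup q(y_s)$ implies the
$L_M$-formula
\begin{equation}\label{compress}
\exists z\Big(\tau(z)\wedge\bigwedge_{j\leq s}
\forall x\big(\theta(x,z)\rightarrow\varphi(x,y_j)\big)\Big).
\end{equation}
By compactness, there is $\psi(y)\in q$ such that
$\psi(y_1)\wedge\dots\wedge\psi(y_s)$ already implies it.

We claim that one of the $a_j$ satisfies $\{\varphi(x,m):m\in\psi(M)\}$.
Otherwise, pick for each $j$ some $m_j\in\psi(M)$ with
$N\models\neg\varphi(a_j,m_j)$. Then \eqref{compress} holds of
$(m_1,\dots,m_s)$ and, since $M\prec N$, it has a witness $c\in\tau(M)$. By
\eqref{pierce}, $N\models\theta(a_j,c)$ for some $j$. But
$\theta(x,c)\vdash\varphi(x,m_j)$, so $N\models\varphi(a_j,m_j)$, contrary to
the choice of $m_j$. This proves the claim, and with it Theorem \ref{main}.
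\qed

\end{document}
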